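\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}^m}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\title{A Short Proof of Convergence of Thresholding \\
for the Half-Harmonic Map Heat Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Koch, Melcher and S\"uli showed that alternating Poisson convolution and
normalization produces, along a sequence of step sizes $h\to0$, an
energy-dissipating weak solution of the half-harmonic map heat flow from
$\T^d$ into $\Ss$. We give a short, self-contained proof of their theorem.
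It follows one quantity, the wedge product of an iterate with its
convolution. The scheme expresses this quantity through the preceding time
step and also through the following one. The first expression leads to the
equation, and comparing the two gives the sharp dissipation. The spectrally
truncated kernel is allowed to change sign, so the condition
$hN-d(d+1)\log(1/h)\to\infty$ on the cutoff $N$ is relaxed to $hN\to\infty$.
\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

For maps $u$ from the torus $\T^d=\R^d/(2\pi\Z)^d$ to the unit sphere
$\Ss\subset\R^{m+1}$, consider the half-Dirichlet energy
\[
  E(u)=\frac{c_d}{4}\int_{\T^d}\!\int_{\R^d}
    \frac{|u(x)-u(x+z)|^2}{|z|^{d+1}}\,dz\,dx
  =\frac12\|(-\Delta)^{1/4}u\|_{L^2}^2,
  \qquad c_d=\frac{\Gamma(\frac{d+1}2)}{\pi^{(d+1)/2}}.
\]
Steepest descent in $L^2$ under the constraint $|u|=1$ leads to the
half-harmonic map heat flow
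\begin{equation}\label{eq:flow}
  \partial_tu+(-\Delta)^{1/2}u=\lambda u,
  \qquad
  \lambda(x)=\frac{c_d}{2}\int_{\R^d}
    \frac{|u(x)-u(x+z)|^2}{|z|^{d+1}}\,dz .
\end{equation}

The study of its stationary points goes back to Da~Lio and
Rivi\`ere~\cite{DR}; see also Millot and Sire~\cite{MiS}. For $d=1$ the flow
was analyzed by Wettstein~\cite{We} and Struwe~\cite{St}. In every dimension,
global weak solutions were constructed by Schikorra, Sire and
Wang~\cite{SSW} through minimizing movements. Chen and Zheng~\cite{CZ} recently
used a penalized version of that method to obtain solutions with the sharp
energy inequality on bounded domains.

Thresholding offers an explicit construction. It was invented for mean
curvature flow by Merriman, Bence and Osher~\cite{MBO}, treated variationally
in~\cite{EO,LO}, and shown by Laux and Yip~\cite{LY} to converge for the
harmonic map heat flow. Koch, Melcher and S\"uli~\cite{KMS} adapted it
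to~\eqref{eq:flow} as follows. For $h>0$ and $N\in(0,\infty]$, let $P_h^N$ be
the kernel on $\T^d$ that acts by convolution as the Fourier multiplier
$e^{-h|k|}\mathbf 1_{\{|k|\le N\}}$. Thus $P_h:=P_h^\infty$ is the Poisson
kernel. Starting from $u^0$, put
\begin{equation}\label{eq:scheme}
  u^{n+1}=\frac{P_h^N*u^n}{|P_h^N*u^n|},
  \qquad u^h(t)=u^n\quad\text{for } nh\le t<(n+1)h,
\end{equation}
and write $\partial_t^hf(t)=(f(t+h)-f(t))/h$. We prove the following form of
their convergence theorem.

\begin{theorem}\label{thm:main}
Let $u^0\in H^{1/2}(\T^d;\Ss)$, and let $N=N(h)\in(0,\infty]$ satisfy
$hN\to\infty$ as $h\to0$. Then \eqref{eq:scheme} is well defined for small
$h$, and every sequence $h\to0$ has a subsequence along which, for all $T>0$,
\begin{align*}
  u^h&\to u &&\text{in } L^2(\T^d),\text{ uniformly for } t\in[0,T],\\
  (-\Delta)^{1/4}(P_{h/2}^N*u^h)&\wto(-\Delta)^{1/4}u
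    &&\text{in } L^2(\T^d\times(0,T)),\\
  \partial_t^h(P_{h/2}^N*u^h)&\wto\partial_tu
    &&\text{in } L^2(\T^d\times(0,T)).
\end{align*}
The map $u\in L^\infty(0,\infty;H^{1/2}(\T^d;\Ss))$ solves \eqref{eq:flow}
weakly, it obeys
\begin{equation}\label{eq:EDI}
  E(u(t))+\int_0^t\|\partial_tu\|_{L^2}^2\,ds\le E(u^0)
  \qquad\text{for every } t\ge0,
\end{equation}
and $u(t)\to u^0$ in $H^{1/2}(\T^d)$ as $t\downarrow0$.
\end{theorem}

This contains \cite[Theorem~1.1]{KMS}, which covers the untruncated scheme
$N=\infty$ and the truncated scheme with $hN-d(d+1)\log(1/h)\to\infty$. The
latter condition serves there to make $P_h^N$ positive. Positivity also
underlies the error bounds for smooth solutions in~\cite{KMNR}, which assume
$N\gtrsim|\log h|/h$. We do not need it.

With $v^n=(u^{n+1}-u^n)/h$, our proof rests on the pointwise identity
\begin{equation}\label{eq:idea}
  \frac1h\,u^n\wedge(P_h^N*u^n)
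  \;=\;u^n\wedge(P_h^N*v^{n-1})
  \;=\;|P_h^N*u^n|\;u^n\wedge v^n .
\end{equation}
The first equality is the antisymmetrized Euler--Lagrange equation
of~\cite{LY,KMS}. The second is the new ingredient. The two main steps
of~\cite{KMS} are replaced as follows.

\emph{Dissipation.} The discrete energy identity of \cite[Theorem~3.2]{KMS},
which we also use and reprove, places half of the dissipation in
$g^n=|P_h^N*u^n|^{1/2}v^n$. The weight may degenerate, and in
\cite[Section~3.3]{KMS} the weak limit is identified by cutting out
exceptional sets over blocks of time steps and estimating the resulting
errors. But a lower bound on the weak limit $g$ of these terms is enough.
The second equality in \eqref{eq:idea} gives
$u\wedge\partial_tu=u\wedge g$, and hence $|\partial_tu|\le|g|$.

\emph{The equation.} In \cite[Section~3.2]{KMS} the nonlocal term is handled
by trilinear Fourier expansions, and the resulting conservation law is then
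converted into the weak formulation. We instead write the left side of
\eqref{eq:idea} as an integral of $u^h(x)\wedge u^h(y)$, which converges
almost everywhere. This allows us to test directly with $u\wedge\varphi$,
where $u$ is the limit.

The use of wedge products to pass to weak limits is due to Chen~\cite{Ch} and
Shatah~\cite{Sh}. The nonlocal current $u(x)\wedge u(y)$ is that of
Mazowiecka and Schikorra~\cite{MaS}, and weak convergence of such difference
fluxes is the compactness mechanism of~\cite{SSW}; see also
\cite[Lemma~2.4]{CZ}. No result of these papers or of~\cite{KMS} is assumed
below. The weak--strong uniqueness theorem of~\cite{KMS} is a separate
statement, which we neither use nor reprove.

Section~\ref{sec:prelim} fixes notation and records some multiplier
inequalities. Section~\ref{sec:scheme} proves Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

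We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and
norm of $L^2(\T^d)$, and normalize Fourier coefficients by
$\|f\|^2=\sum_k|\widehat f(k)|^2$. For $a,b\in\R^{m+1}$ let
$a\wedge b=(a_ib_j-a_jb_i)_{i<j}$. Lagrange's identity reads
\begin{equation}\label{eq:lagrange}
  (a\wedge b)\cdot(a\wedge c)=b\cdot c-(a\cdot b)(a\cdot c)
  \qquad\text{if } |a|=1.
\end{equation}
In particular $|a\wedge b|\le|b|$ for $|a|=1$, with equality if $a\cdot b=0$.

\subsection{Fractional differences and Poisson kernel}

For $(x,z)\in\T^d\times\R^d$ put
\[
  y=x+z\in\T^d,\qquad \delta f=f(x)-f(y),\qquad
  d\mu=\frac{c_d}{2}\,\frac{dz\,dx}{|z|^{d+1}} .
\]
The substitution $(x,z)\mapsto(x+z,-z)$ exchanges $x$ and $y$ and preserves
$\mu$. We refer to it as \emph{symmetry}. We have
$E(f)=\frac12\int|\delta f|^2\,d\mu$.

A \emph{weak solution} of \eqref{eq:flow} on $(0,T)$ is a map
$u\in L^\infty(0,T;H^{1/2}(\T^d;\Ss))$ with
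$\partial_tu\in L^2(\T^d\times(0,T))$ such that
\begin{equation}\label{eq:weak}
  \int_0^T\langle\partial_tu,\varphi\rangle\,dt
  +\int_0^T\!\!\int\delta u\cdot\delta\varphi\,d\mu\,dt
  =\int_0^T\!\!\int_{\T^d}\lambda\,u\cdot\varphi\,dx\,dt
\end{equation}
for all $\varphi\in C^\infty(\T^d\times[0,T];\R^{m+1})$. This is the definition
in~\cite{KMS}, where $\int\delta u\cdot\delta\varphi\,d\mu$ is written
$\int\langle d_{1/2}u,d_{1/2}\varphi\rangle_{\mathrm{od}}\,dx$ and $\lambda$
is written $|d_{1/2}u|_{\mathrm{od}}^2$.

Poisson's formula states that $P_h*f(x)=\int_{\R^d}p_h(z)f(x+z)\,dz$, with the
probability density $p_h(z)=c_dh\,(h^2+|z|^2)^{-(d+1)/2}$. Observe that
\begin{equation}\label{eq:theta}
  \frac{p_h(z)}{2h}\,dz\,dx=\theta_h\,d\mu,
  \qquad
  \theta_h:=\Bigl(1+\frac{h^2}{|z|^2}\Bigr)^{-(d+1)/2}\uparrow1
  \quad\text{as } h\downarrow0 .
\end{equation}

\subsection{Approximative energy}

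Suppressing the dependence on $h$ and $N$, define the self-adjoint operators
\[
  Sf=P_h^N*f,\qquad S^{1/2}f=P_{h/2}^N*f,\qquad Rf=\frac1h\,(P_h*f-Sf),
\]
and the energies
\[
  E_h^N(f)=\frac1{2h}\langle f,f-Sf\rangle,\qquad E_h=E_h^\infty .
\]
By Plancherel's theorem, \eqref{eq:theta} and symmetry,
\begin{equation}\label{eq:Eh}
  E_h(f)=\frac12\sum_k\frac{1-e^{-h|k|}}{h}\,|\widehat f(k)|^2
  =\frac12\int\theta_h\,|\delta f|^2\,d\mu .
\end{equation}
Thus $E_h(f)\uparrow E(f)=\frac12\sum_k|k|\,|\widehat f(k)|^2$ as
$h\downarrow0$, and $E$ is lower semicontinuous on $L^2$ by Fatou's lemma.
Put $\eps_h=1/(e^{hN}-1)$, so that $\eps_h\to0$. For $N=\infty$ we have
$\eps_h=0$ and $R=0$.

\begin{lemma}\label{lem:symbols}
For all $f,\psi\in L^2(\T^d)$,
\begin{gather}
  E_h(f)\le E_h^N(f)\le(1+\eps_h)E(f),\qquad
  |\langle Rf,\psi\rangle|\le\eps_h\bigl(E_h(f)+E_h(\psi)\bigr),
  \label{eq:trunc}\\
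  E(S^{1/2}f)\le E_h^N(f),\qquad
  \|f-S^{1/2}f\|^2\le\|f-Sf\|^2\le2hE_h^N(f).
  \label{eq:smooth}
\end{gather}
\end{lemma}

\begin{proof}
The symbol $h^{-1}e^{-h|k|}\mathbf 1_{\{|k|>N\}}$ of $R$ lies between $0$ and
$\eps_h(1-e^{-h|k|})/h$. Since $E_h^N(f)=E_h(f)+\frac12\langle Rf,f\rangle$,
this gives \eqref{eq:trunc}. The symbol $s$ of $S$ equals $e^{-h|k|}$ or $0$.
Hence $h|k|s\le1-s$ and $(1-\sqrt s)^2\le(1-s)^2\le1-s$, which gives
\eqref{eq:smooth}.
\end{proof}

\section{Thresholding scheme and compactness}
\label{sec:scheme}

From now on $h$ is so small that $\eps_h\le1$, and $C$ denotes constants
independent of $h$ and $t$.

\subsection{Discrete identities and energy bounds}

Set $u^{n+1}=u^n$ wherever $Su^n=0$; we shall see that this concerns only a
null set. Define
\[
  \rho^n=|Su^n|,\qquad v^n=\frac{u^{n+1}-u^n}{h},\qquad
  g^n=\sqrt{\rho^n}\,v^n,\qquad W^n=\frac1h\,u^n\wedge Su^n,
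\]
and let $\rho^h,v^h,g^h,W^h$ be the piecewise constant interpolants, formed
like $u^h$. The scheme says that $Su^n=\rho^nu^{n+1}$ and $|u^{n+1}|=1$.

\begin{proposition}\label{prop:identities}
The iterates satisfy
\begin{align}
  E_h^N(u^n)-E_h^N(u^{n+1})
    &=\frac h2\bigl(\|S^{1/2}v^n\|^2+\|g^n\|^2\bigr) &&(n\ge0),
    \label{eq:step}\\
  W^n=u^n\wedge Sv^{n-1}&=\sqrt{\rho^n}\,u^n\wedge g^n &&(n\ge1).
    \label{eq:wedge}
\end{align}
\end{proposition}

\begin{proof}
Since $\|u^n\|=\|u^{n+1}\|$, the left side of \eqref{eq:step} equals
\[
  \frac1{2h}\bigl(\langle u^{n+1},Su^{n+1}\rangle-\langle u^n,Su^n\rangle\bigr)
  =\frac h2\langle v^n,Sv^n\rangle+\langle v^n,Su^n\rangle .
\]
Expanding $|u^{n+1}-hv^n|^2=1$ gives $v^n\cdot u^{n+1}=\frac h2|v^n|^2$. Hence
$v^n\cdot Su^n=\frac h2|g^n|^2$, which proves \eqref{eq:step}. The first
equality in \eqref{eq:wedge} holds because $Su^{n-1}$ is parallel to $u^n$.
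The second holds because $Su^n=\rho^nu^n+h\rho^nv^n$.
\end{proof}

Summing \eqref{eq:step} and using \eqref{eq:trunc}, we obtain
$E_h^N(u^n)\le C$ for all $n\ge0$, and
\begin{equation}\label{eq:discreteEDI}
  E_h^N(u^h(t+h))+\frac12\int_0^t\bigl(\|S^{1/2}v^h\|^2+\|g^h\|^2\bigr)\,ds
  \le(1+\eps_h)E(u^0)\qquad(t\ge0).
\end{equation}
In particular $\langle u^n,Su^n\rangle\ge(2\pi)^d-Ch>0$ for small $h$. So
$Su^n$ is not identically zero. It is real analytic, since its Fourier
coefficients decay exponentially, and therefore vanishes only on a null set.
As observed in~\cite{KMS}, this makes \eqref{eq:scheme} well defined.

\subsection{Passing to the limit $h\to0$}

\begin{lemma}[Compactness]\label{lem:compact}
Every sequence $h\to0$ has a subsequence along which the following holds for
all $T>0$.
\begin{enumerate}
\item[\textup{(i)}] The maps $u^h$, $S^{1/2}u^h$ and $Su^h$ converge in
$L^2(\T^d)$, uniformly on $[0,T]$, to a map
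$u\in C([0,\infty);L^2)\cap L^\infty(0,\infty;H^{1/2})$ with $|u|=1$ and
$u(0)=u^0$. Moreover $u^h\to u$ almost everywhere.
\item[\textup{(ii)}] Weakly in $L^2(\T^d\times(0,T))$, and for some $g$,
\[
  (-\Delta)^{1/4}S^{1/2}u^h\wto(-\Delta)^{1/4}u,\qquad
  S^{1/2}v^h\wto\partial_tu,\qquad g^h\wto g .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w^h$ be the piecewise affine interpolant with $w^h(nh)=S^{1/2}u^n$. By
\eqref{eq:smooth}, $w^h(t)$ is bounded in $H^{1/2}$, which embeds compactly in
$L^2$. By \eqref{eq:discreteEDI}, $\partial_tw^h=S^{1/2}v^h$ is bounded in
$L^2(\T^d\times(0,\infty))$, so $\|w^h(t)-w^h(t')\|\le C|t-t'|^{1/2}$. The
Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence with
$w^h\to u$ in $C([0,T];L^2)$ for all $T$, and $E(u(t))\le C$ by lower
semicontinuity. The H\"older bound and \eqref{eq:smooth} show that $w^h$,
$S^{1/2}u^h$, $u^h$ and $Su^h$ differ by at most $C\sqrt h$ in $L^2(\T^d)$ at
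every time. This proves (i), after a further extraction for the convergence
almost everywhere. The three sequences in (ii) are bounded in $L^2$. The first
two have the stated limits in distributions, and for the third we extract once
more.
\end{proof}

We keep this subsequence. Fix $0<\tau<T$, put $Q=\T^d\times(\tau,T)$, and let
$h<\tau$. The next two lemmas compute the limit of $W^h$, first from
\eqref{eq:wedge} and then from its definition.

\begin{lemma}\label{lem:slope}
We have $W^h\wto u\wedge\partial_tu$ weakly in $L^1(Q)$, and
$|\partial_tu|\le|g|$ almost everywhere.
\end{lemma}

\begin{proof}
The sequence $Sv^h(\cdot-h)$ is bounded in $L^2(Q)$, because
$\|Sv^h\|\le\|S^{1/2}v^h\|$. It is the backward difference quotient of
$Su^h\to u$, so it converges weakly to $\partial_tu$. Also
$\sqrt{\rho^h}\,u^h\to u$ strongly in $L^2(Q)$, because
\[
  \bigl|\sqrt{\rho^h}-1\bigr|\le|\rho^h-1|\le|Su^h-u^h| .
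\]
Thus each of the two expressions for $W^h$ in \eqref{eq:wedge} is the product
of a strongly and a weakly convergent sequence in $L^2(Q)$. Their weak limits
in $L^1(Q)$ are $u\wedge\partial_tu$ and $u\wedge g$, and these must agree.
Since $|u|=1$ implies $u\cdot\partial_tu=0$, we conclude that
\[
  |\partial_tu|=|u\wedge\partial_tu|=|u\wedge g|\le|g| .
\]
As $\tau$ and $T$ are arbitrary, this holds almost everywhere on
$\T^d\times(0,\infty)$.
\end{proof}

\begin{lemma}\label{lem:current}
If $\zeta=(\zeta_{ij})_{i<j}\in L^\infty(Q)$ and
$\int_\tau^TE(\zeta)\,dt<\infty$, then
\[
  \int_\tau^T\langle W^h,\zeta\rangle\,dt\;\longrightarrow\;
  \int_\tau^T\!\!\int\bigl(u(x)\wedge u(y)\bigr)\cdot\delta\zeta\,d\mu\,dt .
\]
\end{lemma}

\begin{proof}
Write $W^h=h^{-1}u^h\wedge(P_h*u^h)-u^h\wedge Ru^h$, and put
$J^h=\theta_h\,u^h(x)\wedge u^h(y)$. By \eqref{eq:theta} and symmetry,
\[
  \frac1h\bigl\langle u^h\wedge(P_h*u^h),\zeta\bigr\rangle
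  =2\int J^h\cdot\zeta(x)\,d\mu=\int J^h\cdot\delta\zeta\,d\mu .
\]
Since $|J^h|=\theta_h|u^h(x)\wedge\delta u^h|\le\theta_h|\delta u^h|$, we have
$\int|J^h|^2\,d\mu\le2E_h(u^h)\le C$ by \eqref{eq:Eh} and \eqref{eq:trunc}.
Moreover $J^h\to u(x)\wedge u(y)$ for almost every $(x,z,t)$. A bounded
sequence in $L^2(d\mu\,dt)$ that converges almost everywhere converges weakly
to the same limit. As $\delta\zeta\in L^2(d\mu\,dt)$, this part of $W^h$ gives
the stated limit.

The remainder $\langle u^h\wedge Ru^h,\zeta\rangle$ is a finite sum of terms
$\pm\langle Ru_j^h,\xi u_i^h\rangle$, where $\xi$ is a component of $\zeta$.
From $|\delta(\xi u_i^h)|\le\|\zeta\|_{L^\infty}|\delta u^h|+|\delta\zeta|$
and \eqref{eq:Eh} we get $E_h(\xi u_i^h)\le C+2E(\zeta)$. By
\eqref{eq:trunc}, each term is at most $C\eps_h(1+E(\zeta))$ in absolute
value, and this tends to $0$ in $L^1(\tau,T)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

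\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\partial_t^h(P_{h/2}^N*u^h)=S^{1/2}v^h$, the convergence statements are
contained in Lemma~\ref{lem:compact}.

\emph{Weak formulation.}
Given $\varphi\in C^\infty(\T^d\times[0,T];\R^{m+1})$, take
$\zeta=u\wedge\varphi$. This is admissible in Lemma~\ref{lem:current}, because
it is bounded and
$|\delta\zeta|\le\|\varphi\|_{L^\infty}|\delta u|+|\delta\varphi|$. By
\eqref{eq:lagrange}, $(u\wedge\partial_tu)\cdot\zeta=\partial_tu\cdot\varphi$.
Lemmas~\ref{lem:slope} and~\ref{lem:current} therefore give
\begin{equation}\label{eq:tested}
  \int_\tau^T\langle\partial_tu,\varphi\rangle\,dt
  =\int_\tau^T\!\!\int\bigl(u(x)\wedge u(y)\bigr)\cdot\delta\zeta\,d\mu\,dt .
\end{equation}
Using \eqref{eq:lagrange} again, together with
$u(x)\cdot u(y)=1-\frac12|\delta u|^2$, we find
\[
  \bigl(u(x)\wedge u(y)\bigr)\cdot\zeta(x)
  =-\delta u\cdot\varphi(x)+\tfrac12|\delta u|^2\,(u\cdot\varphi)(x).
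\]
Adding the same identity with $x$ and $y$ exchanged yields
\[
  \bigl(u(x)\wedge u(y)\bigr)\cdot\delta\zeta
  =-\delta u\cdot\delta\varphi
   +\tfrac12|\delta u|^2\bigl((u\cdot\varphi)(x)+(u\cdot\varphi)(y)\bigr).
\]
Both terms on the right are integrable. By symmetry, the $\mu$-integral of the
second is $\int_{\T^d}\lambda\,u\cdot\varphi\,dx$. Inserting this into
\eqref{eq:tested} and letting $\tau\downarrow0$ proves \eqref{eq:weak}.

\emph{Energy inequality.}
Fix $t\ge0$. By Lemma~\ref{lem:compact}(i), $S^{1/2}u^h(t+h)\to u(t)$ in
$L^2$. Lower semicontinuity and \eqref{eq:smooth} give
$E(u(t))\le\liminf_{h\to0}E_h^N(u^h(t+h))$. Taking the lower limit in
\eqref{eq:discreteEDI} and using Lemma~\ref{lem:compact}(ii), we obtain
\[
  E(u(t))+\frac12\int_0^t\bigl(\|\partial_tu\|^2+\|g\|^2\bigr)\,ds\le E(u^0).
\]
Since $|g|\ge|\partial_tu|$ by Lemma~\ref{lem:slope}, this implies
\eqref{eq:EDI}.

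\emph{Initial data.}
As $t\downarrow0$, we have $u(t)\to u^0$ in $L^2$, and hence weakly in
$H^{1/2}$. For the Hilbert norm $\|f\|_{H^{1/2}}^2=\|f\|^2+2E(f)$,
\eqref{eq:EDI} and $|u|=1$ give $\|u(t)\|_{H^{1/2}}\le\|u^0\|_{H^{1/2}}$. The
convergence in $H^{1/2}$ is therefore strong.
\end{proof}

\end{document}
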